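\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remark}{Remark}

\title{On the number of chains in induced $P$-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
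\maketitle

\begin{abstract}
An induced copy of a poset $P$ in a family $\cF\subseteq 2^{[n]}$ is a subfamily which, ordered by inclusion, is isomorphic to $P$. Gerbner, Methuku, Nagy, Patk\'os and Vizer bounded the number of $k$-chains of $\cF$ in terms of the height $h(P)$, assuming that $\cF$ has no copy of $P$ at all, induced or not. We show that the same exponential bound holds if only the induced copies are forbidden, and that it is then attained for every poset other than a chain. That is, for every such $P$ and every $k$, the largest number of $k$-chains in an induced $P$-free family is $(\min\{h(P),k+1\}+o(1))^n$.

If $h(P)\ge k$ or $h(P)\le 2$, we determine this number up to a polynomial factor. In particular, forbidding any induced poset of height 2 leaves only $n^{O(1)}2^n$ pairs in containment. In contrast with the non-induced problem, the degree of the polynomial has to depend on $P$.
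\end{abstract}

\section{Introduction}

By Sperner's theorem \cite{Sp}, an antichain of subsets of $[n]=\{1,\dots,n\}$ has at most $\binom{n}{\lfloor n/2\rfloor}$ members. Erd\H os \cite{Er} showed that a family without $k+1$ nested sets is no larger than the union of the $k$ largest layers $\binom{[n]}{i}$. Katona and Tarj\'an \cite{KT} proposed to forbid other patterns of inclusions. A pattern can be forbidden in two senses.

\begin{defn}
Let $P$ be a finite poset, $\cF\subseteq 2^{[n]}$, and let $\phi:P\to\cF$ be an injection. Its image is a \textit{weak copy} of $P$ if $p\le q$ implies $\phi(p)\subseteq\phi(q)$, and an \textit{induced copy} if the converse implication holds as well. The family $\cF$ is \textit{$P$-free} if it has no weak copy of $P$, and \textit{induced $P$-free} if it has no induced copy.
\end{defn}

We write $P_k$ for the chain with $k$ elements, and $h(P)$ for the \textit{height} of $P$, the size of its longest chain. Being induced $P$-free is a much milder restriction than being $P$-free. For instance, unless $P$ is a chain, it allows chains of any length. Still, Methuku and P\'alv\"olgyi \cite{MP} proved that induced $P$-free families have size $O\big(\binom{n}{\lfloor n/2\rfloor}\big)$. The following strengthening was conjectured by Lu and Milans \cite{LM}.

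\begin{theorem}[M\'eroueh \cite{Me}]\label{lubell}
For every poset $P$ there is a constant $c(P)$ such that every induced $P$-free family $\cF\subseteq 2^{[n]}$ satisfies $\sum_{F\in\cF}\binom{n}{|F|}^{-1}\le c(P)$.
\end{theorem}

Gerbner, Keszegh and Patk\'os \cite{GKP} asked for the number of copies of a second poset in place of the number of sets. We are concerned with counting chains.

\begin{defn}
Let $La(n,P,P_k)$ be the largest number of $k$-chains in a $P$-free family $\cF\subseteq 2^{[n]}$, and let $La^*(n,P,P_k)$ be the largest number of $k$-chains in an induced $P$-free family $\cF\subseteq 2^{[n]}$.
\end{defn}

Clearly $La(n,P,P_k)\le La^*(n,P,P_k)$. Katona \cite{Ka} for $k=2$, and Gerbner and Patk\'os \cite{GP} in general, showed that $La(n,P_{k+1},P_k)$ is the largest multinomial coefficient of order $n$ with $k+1$ parts. Thus
\[
La(n,P_{k+1},P_k)=\Theta\big(n^{-k/2}(k+1)^n\big).
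\]
For an arbitrary forbidden poset the basic result is the following.

\begin{theorem}[Gerbner, Methuku, Nagy, Patk\'os, Vizer \cite{GMNPV}]\label{old}
Let $h(P)=l$.

\smallskip
\textbf{(i)} For $l>k$ we have $La(n,P,P_k)=\Theta(La(n,P_{k+1},P_k))$.

\smallskip
\textbf{(ii)} For $l\le k$ we have $La(n,P,P_k)=O(n^{2k-1/2}La(n,P_l,P_{l-1}))$, which is at most $n^{O(1)}l^n$.
\end{theorem}

They also showed that the base $l$ in (ii) is attained by some poset of height $l$. For $l=2$, Balogh, Martin, Nagy and Patk\'os \cite{BMNP} (see also \cite{NP}) improved the bound to $O\big(n\binom{n}{\lfloor n/2\rfloor}\big)$, confirming a conjecture of \cite{GMNPV}.

These proofs begin by replacing $P$ with a complete $l$-level poset $K_{s,\dots,s}$, which contains $P$ weakly. For induced copies this step is not available, and we know of no earlier bound on $La^*(n,P,P_k)$ for general $P$ with a base smaller than the trivial $k+1$. Our main result is that the bases in Theorem \ref{old} remain the same when only induced copies are forbidden.

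\begin{theorem}\label{main}
Let $P$ be any poset, let $h(P)=l$, and let $k\ge1$.

\smallskip
\textbf{(i)} For $l>k$ we have $La^*(n,P,P_k)=\Theta(La(n,P_{k+1},P_k))$.

\smallskip
\textbf{(ii)} For $l\le k$ we have $La^*(n,P,P_k)\le (l+o(1))^n$.
\end{theorem}

Part (i) is a quick consequence of Theorem \ref{lubell}, so the substance lies in part (ii). If $P$ is a chain and $l\le k$, then of course $La^*(n,P,P_k)=0$. For all other posets the base in (ii) is best possible.

\begin{theorem}\label{cons}
If $P$ is not a chain and $h(P)=l\le k$, then
\[
La^*(n,P,P_k)=\Omega\big(n^{-(l-1)/2}l^n\big).
\]
\end{theorem}

\begin{corollary}\label{rate}
For every poset $P$ that is not a chain and every $k\ge1$,
\[
\lim_{n\to\infty}La^*(n,P,P_k)^{1/n}=\min\{h(P),k+1\}.
\]
\end{corollary}

\begin{remark}
Corollary \ref{rate} is false for weak copies, since $La(n,P,P_k)=0$ whenever $|P|\le k$.
\end{remark}

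Our proof of Theorem \ref{main} (ii) gives no explicit error term. We expect that the error is polynomial, as it is in Theorem \ref{old}.

\begin{conjecture}\label{conj}
If $h(P)=l\le k$, then $La^*(n,P,P_k)\le n^{O(1)}l^n$.
\end{conjecture}

We prove this in two cases. The \textit{linear sum} $P'\oplus P''$ is obtained by placing all of $P'$ below all of $P''$. Note that $P$ is always an induced subposet of $2^{[d]}$ for $d=|P|$, via $p\mapsto\{q:q\le p\}$.

\begin{theorem}\label{poly}
\textbf{(i)} If $P$ is an induced subposet of $2^{[d]}$ and $h(P)=l$, then
\[
La^*(n,P,P_l)\le\sum_{i<d}\binom ni l^{n-i}.
\]

\textbf{(ii)} If $P$ is a linear sum of one or more posets of height at most 2, then $La^*(n,P,P_k)\le n^{O(1)}h(P)^n$ for every $k$.
\end{theorem}

So Conjecture \ref{conj} remains open only for $3\le l<k$. Part (ii) applies to $K_{s,\dots,s}$, and hence contains the bound $n^{O(1)}l^n$ of Theorem \ref{old}. For pairs in containment, the exponent of $n$ in part (i) is optimal up to an additive constant.

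\begin{proposition}\label{standard}
For $d\ge4$, let $S_d=\binom{[d]}{1}\cup\binom{[d]}{d-1}$, ordered by inclusion. Then $La^*(n,S_d,P_2)$ is $\Omega(n^{d-7/2}2^n)$ and $O(n^{d-1}2^n)$.
\end{proposition}

In particular, the bound of \cite{BMNP} does not extend to induced copies.

\begin{notation}
Throughout, $P$ and $k$ are fixed, $l=h(P)$, and $d$ is a positive integer such that $P$ is an induced subposet of $2^{[d]}$. A family $\cM$ \textit{shatters} a set $Z$ if $\{M\cap Z:M\in\cM\}=2^Z$. We use the Sauer--Shelah lemma \cite{Sa,Sh} in Pajor's form \cite{Pa}: every finite family $\cM$ shatters at least $|\cM|$ sets.
\end{notation}

\noindent
\textbf{Structure of the paper.} Section \ref{general} contains the proof of Theorem \ref{main} (i) and introduces towers, the configurations from which we obtain induced copies. The lower bounds are in Section \ref{construction}. In Section \ref{overview} we prove Theorem \ref{poly} and outline the general argument, which is carried out in Section \ref{mainproof}.

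\section{General bounds}\label{general}

\begin{proof}[Proof of Theorem \ref{main} (i)]
As $l>k$, a $P_{k+1}$-free family is induced $P$-free. This gives the lower bound.

Let $\cF$ be induced $P$-free, and take a uniformly random maximal chain of $2^{[n]}$. By Theorem \ref{lubell}, it contains at most $c(P)$ members of $\cF$ on average. Given its part up to a set $F$, the rest is a uniformly random maximal chain of the interval from $F$ to $[n]$, to which Theorem \ref{lubell} applies again. By induction, it contains at most $c(P)^k$ $k$-chains of $\cF$ on average.

A fixed $k$-chain lies on the random chain with probability $1/N$, where $N$ is the number of $k$-chains of $2^{[n]}$ with the same set sizes. Since $k$ layers form a $P_{k+1}$-free family, $N\le La(n,P_{k+1},P_k)$. Hence $\cF$ has at most $c(P)^kLa(n,P_{k+1},P_k)$ $k$-chains.
\end{proof}

As in \cite{LM,Me}, we find induced copies by prescribing the traces of sets on a few points. These traces certify all the required incomparabilities.

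\begin{defn}
Let $D\in\binom{[n]}d$. A \textit{tower of height $m$ on $D$} in $\cF$ consists of sets $A_j(X)\in\cF$, for $1\le j\le m$ and $X\subseteq D$, such that $A_j(X)\cap D=X$, and
\[
A_j(Y)\subseteq A_{j+1}(X)\quad\text{whenever } Y\subseteq X\subseteq D\text{ and } j<m.
\]
\end{defn}

\begin{lemma}\label{tower}
An induced $P$-free family contains no tower of height $l$.
\end{lemma}

\begin{proof}
Suppose there is such a tower on $D$. Choose sets $X_p\subseteq D$ with $X_p\subseteq X_q$ if and only if $p\le q$. Let $j(p)$ be the size of the longest chain of $P$ with top element $p$, and put $\phi(p)=A_{j(p)}(X_p)$. If $p<q$, then $j(p)<j(q)$ and $X_p\subseteq X_q$, so $\phi(p)\subseteq\phi(q)$. Conversely, if $\phi(p)\subseteq\phi(q)$, then intersecting with $D$ gives $p\le q$. So $\phi$ yields an induced copy of $P$.
\end{proof}

\section{Proof of Theorem \ref{cons}: Construction}\label{construction}

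We define $l$ families with many $k$-chains, and show that at least one of them is induced $P$-free. Let $n$ be large, $t=k-l+1$, and $T=[n]\setminus[n-t]$. Fix a chain $\emptyset=T_0\subsetneq T_1\subsetneq\dots\subsetneq T_t=T$. For $0\le j\le l-1$, let $\cL_j$ consist of the subsets of $[n-t]$ of size $\lfloor j(n-t)/l\rfloor$. In particular $\cL_0=\{\emptyset\}$. For $0\le i\le l-1$ put
\[
\cG_i=\bigcup_{1\le j<i}\cL_j\ \cup\ \{G\cup T_s:G\in\cL_i,\ 0\le s\le t\}\ \cup\bigcup_{i<j\le l-1}\{G\cup T:G\in\cL_j\}.
\]
We call the three terms the lower, middle and upper part of $\cG_i$. There are $\Theta(n^{-(l-1)/2}l^n)$ chains with one set from each of $\cL_1,\dots,\cL_{l-1}$, and they give rise to distinct $k$-chains of $\cG_i$.

Suppose that every $\cG_i$ contains an induced copy of $P$. Let $p_1<\dots<p_l$ be a longest chain of $P$. The upper part of $\cG_0$ has height $l-1$, so in $\cG_0$ the element $p_1$ is mapped to some $T_s$. Therefore $p_1$ is comparable to every element of $P$.

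Now let $1\le i\le l-1$. The lower and upper parts of $\cG_i$ have heights $i-1$ and $l-1-i$, so $p_i$ and $p_{i+1}$ are both mapped to the middle part. Their images are comparable, so they are $G\cup T_s$ and $G\cup T_{s'}$ with the same $G\in\cL_i$. Two such sets are comparable to exactly the same members of $\cG_i$. Hence $p_i$ and $p_{i+1}$ are comparable to the same elements of $P$.

It follows that every $p_i$ is comparable to all elements of $P$. As our chain cannot be extended, it is the whole of $P$, contrary to the assumption. \qed

\begin{proof}[Proof of Proposition \ref{standard}]
The upper bound is a case of Theorem \ref{poly} (i). For the lower bound, take the layers of sizes $\lfloor n/2\rfloor$ and $\lfloor n/2\rfloor+d-3$. They span $\Theta(n^{d-7/2}2^n)$ containments.

An induced copy of $S_d$ would consist of sets $A_1,\dots,A_d$ in the lower layer and $B_1,\dots,B_d$ in the upper one, with $A_i\subseteq B_j$ if and only if $i\ne j$. Pick $x_i\in A_i\setminus B_i$. For $j\neq i$ we have $x_i\in B_j\setminus A_j$, because $A_i\subseteq B_j$ and $A_j\subseteq B_i$. So $x_3,\dots,x_d$ are distinct elements of $B_2\setminus A_1$. This is impossible, as $|B_2\setminus A_1|=d-3$.
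\end{proof}

\section{Proof of Theorem \ref{poly} and overview of the method}\label{overview}

\subsection{Proof of Theorem \ref{poly} (i) and a lemma}

Without the condition on the coordinates outside $D$, the next lemma is a theorem of Karpovsky and Milman \cite{KM}. That extra condition is what produces the containments in a tower.

\begin{lemma}\label{words}
Let $d\ge 0$, $W\subseteq\{0,\dots,l\}^n$ and $|W|>f(n,d):=\sum_{i<d}\binom nil^{n-i}$. Then there are $D\in\binom{[n]}d$ and numbers $r_x\in\{0,\dots,l-1\}$, $x\notin D$, with the following property. Every element of $\{0,\dots,l\}^D$ is the restriction of some $w\in W$ satisfying $w_x\in\{r_x,r_x+1\}$ for all $x\notin D$.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $d=0$ is trivial, and the case $n=0$, $d\ge1$ is vacuous. Otherwise let $W_a=\{u\in\{0,\dots,l\}^{n-1}:(u,a)\in W\}$. A proper subset $T$ of $\{0,\dots,l\}$ meets at least $|T|$ of the $l$ pairs $\{a,a+1\}$: pair each element of $T$ with its neighbour in the direction of a fixed missing symbol. Hence
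\[
|W|\le\sum_{a=0}^{l-1}|W_a\cup W_{a+1}|+|W_0\cap\dots\cap W_l|.
\]
As $f(n,d)=lf(n-1,d)+f(n-1,d-1)$, either $|W_a\cup W_{a+1}|>f(n-1,d)$ for some $a$, or $|W_0\cap\dots\cap W_l|>f(n-1,d-1)$. Apply induction to this set. In the first case put $r_n=a$, and in the second add $n$ to $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly} (i)]
Encode each $l$-chain $F_1\subsetneq\dots\subsetneq F_l$ of $\cF$ by the word $w\in\{0,\dots,l\}^n$ with $F_j=\{x:w_x<j\}$. Suppose there are more than $f(n,d)$ such words, and apply Lemma \ref{words}. For $X\subseteq D$, let $w^X$ be a word provided by the lemma that equals $0$ on $X$ and $l$ on $D\setminus X$. Put $A_j(X)=\{x:w^X_x<j\}\in\cF$. Then $A_j(X)\cap D=X$. Outside $D$ any two of these words differ by at most 1 in each coordinate, so $A_j(Y)\subseteq A_{j+1}(X)$ for $Y\subseteq X$. We have found a tower of height $l$, and Lemma \ref{tower} applies.
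\end{proof}

\subsection{Proof of Theorem \ref{poly} (ii)}

Let $\cF\subseteq 2^{[n]}$ be induced $P$-free. If $h(P)=1$, then by Dilworth's theorem $|\cF|\le|P|(n+1)$, and we are done.

Next let $h(P)=2$. We first show that for every $\cA\subseteq\cF$,
\begin{equation}\label{vc}
|\{\cA\cap2^C:C\in\cF\}|\le(|\cA|+1)^{|P|}.
\end{equation}
Otherwise, by the Sauer--Shelah lemma, there are sets $A_p\in\cA$ for $p\in P$, and $B_I\in\cF$ for $I\subseteq P$, with $A_p\subseteq B_I$ if and only if $p\in I$. Put $\phi(q)=A_q$ if $q$ is minimal, and $\phi(q)=B_{\{p:p\le q\}}$ otherwise. In both cases $A_p\subseteq\phi(q)$ if and only if $p\le q$. So $\phi(p)\subseteq\phi(q)$ implies $p\le q$. Conversely, if $p<q$, then $p$ is minimal and $\phi(p)\subseteq\phi(q)$. This induced copy of $P$ proves \eqref{vc}.

We define the \textit{$i$-seeds} of a set $U\subseteq[n]$ recursively. The only 0-seed of $U$ is $U$ itself. For $i\ge1$, a set $N\subseteq U$ is an $i$-seed of $U$ if for every $z\in U\setminus N$ there is an $F\in\cF$ with $z\in F\subseteq U$ that has an $(i-1)$-seed contained in $N\cup\{z\}$.

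\begin{claim}\label{seed}
There is an $L=n^{O(1)}$ such that for $0\le i\le k$, every set $N$ is an $i$-seed of at most $L$ members of $\cF$.
\end{claim}

\begin{proof}
For $N\subseteq C\in\cF$ let
\[
\cl_C(N)=N\cup\bigcup\{A\in\cF:A\subseteq C,\ |A\setminus N|\le k\}.
\]
Fix $N$. For $C\supseteq N$, whether $A\subseteq C$ depends only on $A\setminus N$. Apply \eqref{vc} to a family with one representative $A$ for each occurring difference of size at most $k$. We see that $\cl_C(N)$ takes $O(n^{k|P|})$ values as $C$ varies. Consequently the $i$-th iterate $\cl_C^i(N)$ takes $O(n^{ik|P|})$ values.

We prove by induction on $i$ that
\[
\text{if $M$ is an $i$-seed of $F\subseteq C$ and $|M\setminus N|\le k-i$, then } F\subseteq\cl_C^i(N)\cup M.
\]
This is clear for $i=0$. Let $i\ge1$ and $z\in F\setminus M$. Take $F'\in\cF$ with $z\in F'\subseteq F$ and an $(i-1)$-seed $M'\subseteq M\cup\{z\}$ of $F'$. Then $|M'\setminus N|\le k-i+1$, so by induction $F'\subseteq\cl_C^{i-1}(N)\cup M'$. Thus $F'$ has at most $k$ elements outside $\cl_C^{i-1}(N)$, and $z\in F'\subseteq\cl_C^i(N)$.

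Taking $M=N$ and $F=C$, we see that $C=\cl_C^i(N)$ whenever $N$ is an $i$-seed of $C$. The claim follows.
\end{proof}

Let $c_i(U)$ be the number of $i$-chains in $\cF\cap2^U$, and $s_i(U)$ the number of $i$-seeds of $U$. We show that $c_i(U)\le L^is_i(U)$ for $i\le k$. For $i=0$ both sides are 1. For $i\ge1$, let $\cM$ be the family of all $(i-1)$-seeds of members of $\cF\cap2^U$. If $\cM$ shatters $Z$, then $Z\subseteq U$, and for every $z\in Z$ some $M\in\cM$ has $M\cap Z=\{z\}$. So $U\setminus Z$ is an $i$-seed of $U$. Therefore $|\cM|\le s_i(U)$, and by induction and Claim \ref{seed},
\[
c_i(U)\le\sum_{F\in\cF\cap2^U}c_{i-1}(F)\le L^{i-1}\sum_{F\in\cF\cap2^U}s_{i-1}(F)\le L^i|\cM|\le L^is_i(U).
\]
In particular $c_k([n])\le L^k2^n$, which settles the case $h(P)=2$.

Finally, let $P=P'\oplus P''$. Here we cut chains in two, as in \cite{GMNPV,BMNP}. Let $g_P(n)$ be the largest number of chains with at most $k$ sets, including the empty chain, in an induced $P$-free subfamily of $2^{[n]}$.

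If $\cF$ is induced $P'$-free, it has at most $g_{P'}(n)$ such chains. Otherwise extend each of them to a maximal chain of $2^{[n]}$, and let $M$ be the first set on it for which $\cF\cap2^M$ contains an induced $P'$. The members of $\cF$ that properly contain $M$ form an induced $P''$-free family. If $M\ne\emptyset$, the members contained in the predecessor of $M$ form an induced $P'$-free family. Choosing $M$, its predecessor, and whether $M$ belongs to our chain, we obtain for $n\ge1$
\[
g_P(n)\le g_{P'}(n)+2n\sum_{m=0}^n\binom nm g_{P'}(m)\,g_{P''}(n-m).
\]
Since $h(P)=h(P')+h(P'')$, the binomial theorem and induction on the number of summands finish the proof. \qed

\subsection{Overview of the method}

For general $P$ and $k$ we encode a random chain $F_1\subsetneq\dots\subsetneq F_k$ by a labelling of $[n]$ with $0,\dots,l-1$, working upwards along the chain. Informally, label $m$ on a set of points promises many towers of height $m$ on these points.

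Suppose that $F_{i+1}$ and its labels leave exponentially many candidates for $F_i$. These candidates shatter many $d$-sets, and we use them as a new top level for the promised towers. This allows us to raise linearly many labels in $F_{i+1}\setminus F_i$. By Lemma \ref{tower} no label can reach $l$, so eventually the labels almost determine $F_i$.

The difficulty is that the new top level has to contain the old one. For this we maintain two properties of the old top sets $A_m(X)$. First, for some of the promised towers they have only $o(n)$ points outside the part common to all candidates. Second, they can be chosen at random in such a way that $A_m(X)$ hardly depends on $D\setminus X$. Together these ensure that asking a candidate to contain $A_m(X)$ does not restrict its trace on $D\setminus X$.

\section{Proof of Theorem \ref{main} (ii)}\label{mainproof}

Suppose the statement is false. Then there are an $\varepsilon>0$ and an infinite set of integers $n$ for which some induced $P$-free family $\cF\subseteq2^{[n]}$ has at least $l^n2^{2k\varepsilon n}$ $k$-chains.

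\medskip\noindent
\textbf{Limits.} Fix a non-principal ultrafilter on this set of integers. From now on every object depends on $n$, except for constants. The symbols $\lim$ and $o(\cdot)$ and the phrase \textit{almost all $n$} refer to the ultrafilter. Changing an object on a set of $n$ that is not in the ultrafilter affects no limit, and we do so without comment.

We repeatedly \textit{diagonalize}. This means the following. If each of the statements $\Phi_1,\Phi_2,\dots$ holds for almost all $n$, then there is a function $j(n)$ with $\lim j(n)=\infty$ such that $\Phi_{j(n)}$ holds at $n$ for almost all $n$. Indeed, take the largest $j\le n$ for which $\Phi_j$ holds at $n$.

For each $n$, all random variables take finitely many values and are defined on one atomless probability space, so fresh randomness is always available. A value is \textit{possible} if it has positive probability. A random object has a property \textit{surely} if every sequence of its possible values, one for each $n$, has the property. In particular, a non-negative random quantity is surely $o(1)$ exactly when its largest possible value is $o(1)$.

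A set $S\subseteq[n]$, random or not, is \textit{large} if $\lim\E|S|/n>0$, and \textit{small} otherwise. We write $H$ for entropy in bits, $I$ for mutual information, and $\|\mu-\mu'\|$ for total variation distance. By subadditivity and concavity of entropy, a small random set has entropy $o(n)$.

\medskip\noindent
\textbf{Valid labellings.} A \textit{map on $X$} is a function $A:2^X\to2^{[n]}$. For $m\ge1$, a map on a $d$-set $D$ is an \textit{$m$-roof} if it is the top level $A_m$ of a tower of height $m$ on $D$ in $\cF$. Every map on $D$ is a 0-roof.

A \textit{system} $\nu$ on $Z\subseteq[n]$ assigns to each $X\subseteq Z$ with $|X|\le d$ a probability distribution $\nu_X$ on the maps on $X$. Its \textit{members} are the sets $A(Y)$ with $Y\subseteq X$ and $\nu_X(A)>0$. The \textit{trivial} system has $\emptyset$ as its only member. For $D\in\binom Zd$ let
\[
e_m(\nu,D)=\nu_D(\text{$A$ is not an $m$-roof})+\sum_{X\subseteq D}\big\|\nu_D|_X-\nu_X\big\|,
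\]
where $\nu_D|_X$ is the law of the restriction to $2^X$ of a map drawn from $\nu_D$. Put $e_m(\nu,D)=0$ if $D\not\subseteq Z$, and let $e_m(\nu)$ be the average of $e_m(\nu,D)$ over all $D\in\binom{[n]}d$. Note that $e_m(\nu,D)\le 2^d+1$. By Lemma \ref{tower},
\begin{equation}\label{height}
\text{if $Z$ is large and $e_m(\nu)=o(1)$, then } m\le l-1.
\end{equation}

\begin{defn}\label{valid}
A \textit{labelling} is a function $\rho:[n]\to\{0,\dots,l-1\}$. It is \textit{valid on} $U\subseteq[n]$ if for every large $S\subseteq U$ there are a constant $m$, a large set $Z\subseteq S$ and a system $\nu$ on $Z$ such that

\smallskip
(V1) $\rho\le m$ on $Z$, and all members of $\nu$ are subsets of $U$;

\smallskip
(V2) $e_m(\nu)=o(1)$ and $\max_A|A\cap S|=o(n)$, where $A$ runs over the members of $\nu$.
\end{defn}

The form of this condition is borrowed from the $G$-parking functions of Postnikov and Shapiro \cite{PS}. Validity on $U$ depends only on the labels in $U$. The trivial system shows that the zero labelling is valid on every set. We first check that the definition can be applied to a random $S$.

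\begin{lemma}\label{select}
Let the random labelling $\rho$ be surely valid on the random set $C$, and let $S\subseteq C$ be a large random set. Then there are a constant $m$, a large random set $Z\subseteq S$ and a random system $\nu$ on $Z$ that surely satisfy (V1) and (V2) with $U=C$.
\end{lemma}

\begin{proof}
For $0\le m<l$ and $j\ge1$, let $f_{m,j}$ be the infimum of $e_m(\nu)+\max_A|A\cap S|/n$ over all $Z\subseteq S$ with $|Z|\ge n/j$ and all systems $\nu$ on $Z$ that satisfy (V1). Here $\inf\emptyset=\infty$. This is a function of $(C,\rho,S)$. Choose a constant $\gamma>0$ with $\lim\PP(|S|\ge\gamma n)>\gamma$.

Suppose that for each $j$ there is a constant $\delta_j>0$ with
\[
\lim\PP\big(\min_m f_{m,j}<\delta_j\big)<\gamma2^{-j}.
\]
Then for each $j_0$ and almost all $n$, some possible value of $(C,\rho,S)$ has $|S|\ge\gamma n$ and $f_{m,j}\ge\delta_j$ for all $m$ and all $j\le j_0$. Diagonalizing, we get a sequence of possible values in which $S$ is large and no $f_{m,j}$ is $o(1)$. In view of \eqref{height}, this contradicts validity.

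Hence there are $m$, $j$ and $\gamma'>0$ such that $\lim\PP(f_{m,j}<\delta)\ge\gamma'$ for every constant $\delta>0$. By diagonalizing, the same holds for some $\delta=o(1)$. On the event $f_{m,j}<\delta$, choose $Z$ and $\nu$ witnessing this inequality. Otherwise let $Z=\emptyset$ and let $\nu$ be trivial.
\end{proof}

We also need a version of the pinning lemma of Montanari \cite{Mo} and of Raghavendra and Tan \cite{RT}. We write $\sigma_Q$ for the restriction of a vector $\sigma$ to $Q$.

\begin{lemma}\label{pin}
Let $\sigma=(\sigma_1,\dots,\sigma_n)$, $\xi$ and $\eta_X$ ($X\subseteq[n]$, $|X|\le d$) be random variables with $H(\eta_X)\le b$. Let $1\le s\le n-d$. Choose $u\in[s]$ uniformly, and then disjoint sets $Q,D\subseteq[n]$ of sizes $u$ and $d$ uniformly. Then the average over $(Q,D)$ of
\[
\sum_{X\subseteq D}I(\eta_X;\sigma_{D\setminus X}\mid\xi,\sigma_Q)
\]
is at most $2^ddb/s$.
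\end{lemma}

\begin{proof}
Fix $0\le a\le d$, and let $X$ be a uniformly random $(d-a)$-subset of $D$. We may generate $(X,Q,D)$ by choosing $X$ first, then an ordering $y_1,y_2,\dots$ of $[n]\setminus X$, then $u$, and putting $Q=\{y_1,\dots,y_u\}$ and $D\setminus X=\{y_{u+1},\dots,y_{u+a}\}$. Fix $X$ and the ordering, and let $b_u=H(\eta_X\mid\xi,\sigma_{y_1},\dots,\sigma_{y_u})\in[0,b]$. The mutual information in question is $b_u-b_{u+a}$, and its sum over $u\in[s]$ telescopes to at most $ab$.
\end{proof}

\noindent
\textbf{Raising the labels.} The next lemma is the main step of the proof.

\begin{lemma}\label{raise}
Let $C\subseteq U$ be random sets with $C\in\cF$, and let $\rho$ be a random labelling that is surely valid on $C$. Suppose that $\lim H(C\mid U,\rho)/n>0$. Then there is a large random set $Z^*\subseteq U\setminus C$ with the following property. If a random labelling $\rho'\le\rho$ is surely valid on $U$, then $\rho'+\one_{Z^*}$ is also a labelling that is surely valid on $U$.
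\end{lemma}

\begin{proof}
\textsc{Step 1: Making the marginals stable.} For a random variable $\zeta$ put $q_x(\zeta)=\PP(x\notin C\mid U,\rho,\zeta)$. For a constant $\alpha>0$, let $G(\alpha)$ be the supremum of $\lim\frac1n\sum_x\E\,q_x(\zeta)^2$ over all $\zeta$ with $\lim H(\zeta)/n\le\alpha$. The function $G$ is non-decreasing. Let $G_0=\inf_{\alpha>0}G(\alpha)$.

Diagonalizing, we find an $\eta$ with $H(\eta)=o(n)$ and $\lim\frac1n\sum_x\E\,q_x(\eta)^2\ge G_0$. Write $q_x=q_x(\eta)$. Since $\E(q_x(\eta,\zeta)-q_x)^2=\E\,q_x(\eta,\zeta)^2-\E\,q_x^2$, every $\zeta$ with $\lim H(\zeta)/n\le\alpha$ satisfies
\begin{equation}\label{stable}
\lim\frac1n\sum_x\E\big(q_x(\eta,\zeta)-q_x\big)^2\le G(\alpha)-G_0.
\end{equation}

\smallskip
\textsc{Step 2: The old towers.} For a constant $c>0$ let $\kappa(c)=\lim\E|\{x:q_x<c\}|/n$, and let $\kappa_0=\inf_{c>0}\kappa(c)$. Diagonalizing, we find a $\theta=o(1)$ such that the random set $K=\{x:q_x<\theta\}$ satisfies $\lim\E|K|/n\ge\kappa_0$. Then
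\begin{equation}\label{gap}
\lim\E|\{x\notin K:q_x<c\}|/n\le\kappa(c)-\kappa_0,
\end{equation}
and the right-hand side tends to 0 with $c$.

The set $K$ is determined by $(U,\rho,\eta)$, and $K\setminus C$ is small because $\E|K\setminus C|\le\theta n$. As
\[
H(C\mid U,\rho)\le H(\eta)+H(K\setminus C)+H(C\setminus K),
\]
the set $C\setminus K$ must be large. Apply Lemma \ref{select} to $S=C\setminus K$, obtaining $m$, $Z$ and $\nu$. By \eqref{gap} we can fix a constant $c>0$ with
\begin{equation}\label{free}
\lim\E|\{x\in Z:q_x\ge2c\}|/n>3c.
\end{equation}

Put $\xi=(U,\rho,\eta,K\setminus C)$, and note that $\xi$ determines $K$ and $K\cap C$. Let $\sigma_x=0$ for $x\notin C$, $\sigma_x=1$ for $x\in Z$, and $\sigma_x=2$ for $x\in C\setminus Z$. For $Q\subseteq[n]$, write $\PP_Q$ and $\E_Q$ for probability and expectation given $(\xi,\sigma_Q)$.

Fix a constant $0<p<1/2$ with $G(4p)-G_0<c^3$. For almost all $n$,
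\begin{equation}\label{close}
\sum_x\E\big(\PP_Q(\sigma_x=0)-q_x\big)^2\le c^3n\quad\text{for every $Q$ with } |Q|\le2pn.
\end{equation}
To see this, apply \eqref{stable} to $\zeta=(K\setminus C,\sigma_Q)$, where for each $n$ the set $Q$ maximizes the left-hand side.

For every $X\subseteq[n]$ with $|X|\le d$ we define a random map $J_X$ on $X$. If $X\subseteq Z$, draw $A$ from $\nu_X$ using fresh randomness, and put $J_X(Y)=A(Y)\setminus K$. Otherwise put $J_X(Y)=\emptyset$ for all $Y$. By (V1) and (V2), the sets $J_X(Y)$ are subsets of $C$, and their size is uniformly $o(n)$. Hence
\begin{equation}\label{cheap}
\max_XH(\sigma_X,J_X)=o(n).
\end{equation}

\smallskip
\textsc{Step 3: The set $Z^*$.} Choose $Q$ and $D$ as in Lemma \ref{pin} with $s=\lfloor pn\rfloor$, independently of all the variables above, and let $R=Q\cup D$. Given $R$, the set $D$ is a uniformly random $d$-subset of it. Define
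\[
Z^*=\big\{x\in R:\ \sigma_x=0,\text{ and }\PP_{R\setminus\{x\}}(\sigma_x=a)\ge c\text{ for } a=0,1\big\}.
\]
This set is determined by $\omega=(\xi,R,\sigma_R)$. Given $\xi$, each of its elements belongs to $Z$ with positive probability. As $\xi$ determines $U$ and $\rho$, we have $Z^*\subseteq U\setminus C$ and $\rho\le m$ on $Z^*$.

\begin{claim}\label{large}
The random set $Z^*$ is large.
\end{claim}

\begin{proof}
Fix a set $Q'$ with $|Q'|\le2pn$, and let $V_a=\{x:\PP_{Q'}(\sigma_x=a)\ge c\}$. By \eqref{close}, the expected number of points $x\notin V_0$ with $q_x\ge2c$ is at most $cn$. So $\E|Z\cap V_0|\ge2cn$ by \eqref{free}. The definition of $V_1$ gives $\E|Z\setminus V_1|\le cn$. Therefore $\E|V_0\cap V_1|\ge cn$, and the definition of $V_0$ gives
\[
\E|\{x\in V_0\cap V_1:\sigma_x=0\}|\ge c^2n.
\]
Note that $V_0\cap V_1$ is disjoint from $Q'$.

Let $x$ be a uniformly random element of $R$. Given $R\setminus\{x\}=Q'$, it is uniform outside $Q'$, so it lies in $Z^*$ with probability at least $c^2$. Thus $\E|Z^*|\ge c^2\E|R|\ge c^2pn/2$ for almost all $n$.
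\end{proof}

\textsc{Step 4: The new towers.} Fix a possible value of $\omega$, which we call the observed value. This also fixes $Z^*$. We define a system $\nu^*$ on $Z^*$.

For $X\subseteq Z^*$ with $|X|\le d$, let $\PP^X$ denote probability conditioned on the following event: $\xi$ and $\sigma_{R\setminus X}$ take their observed values, but $\sigma$ equals 1 on $X$. Let $\mu_X$ be the law of $J_X$ under $\PP^X$. If the event has probability 0, choose $\mu_X$ arbitrarily.

Let $\cC\subseteq\cF$ be the list, in some fixed order, of the values of $C$ that are possible given the observed $\xi$. For a map $J$ on $X$ and for $Y\subseteq X$, let $\widehat J(Y)$ be the first set $F\in\cC$ such that
\begin{equation}\label{search}
F\cap Z^*=Y\qquad\text{and}\qquad F\supseteq J(Y')\ \text{ for all } Y'\subseteq Y.
\end{equation}
If there is no such set, let $\widehat J(Y)=\emptyset$. The operation $J\mapsto\widehat J$ commutes with restriction. Finally, let $\nu^*_X$ be the law of $\widehat J$ when $J$ is drawn from $\mu_X$.

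\begin{claim}\label{error}
We have $\E\,e_{m+1}(\nu^*)=o(1)$.
\end{claim}

\begin{proof}
As $Z^*\subseteq R$, we have $\E\,e_{m+1}(\nu^*)\le\E\,e_{m+1}(\nu^*,D)$ for our random $D$. The quantity $e_{m+1}(\nu^*,D)$ is bounded. So it suffices to show that it is uniformly $o(1)$ on an event of probability $1-o(1)$.

There is a positive $\beta=o(1)$ such that the following hold with probability $1-o(1)$.

\smallskip
(a) For every $X\subseteq D$, the joint law of $(\sigma_X,J_X)$ and $\sigma_{D\setminus X}$ under $\PP_Q$ is within distance $\beta$ of the product of its two marginals.

\smallskip
(b) $\E_Q\,e_m(\nu,D)\le\beta$.

\smallskip
(c) The observed value of $\sigma_D$ has $\PP_Q$-probability at least $\sqrt\beta$.

\smallskip\noindent
Indeed, (a) follows from \eqref{cheap}, Lemma \ref{pin}, and the inequalities of Pinsker and Markov. For (b), apply Markov's inequality to $\E\,e_m(\nu,D)=\E\,e_m(\nu)=o(1)$. Finally, (c) fails with probability at most $3^d\sqrt\beta$.

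Fix $\omega$ and $D$ satisfying (a)--(c). We may assume that $D\subseteq Z^*$, so the observed $\sigma_D$ is zero. Let $x\in D$ and $a\in\{0,1\}$. By (a) with $X=\{x\}$ and by (c),
\[
\big|\PP_Q(\sigma_x=a)-\PP_{R\setminus\{x\}}(\sigma_x=a)\big|\le\sqrt\beta.
\]
Hence $\PP_Q(\sigma_x=a)\ge c-o(1)$. For $X\subseteq D$, let $E_X$ be the event that $\sigma$ equals 1 on $X$ and 0 on $D\setminus X$. Applying (a) to the singletons one after the other gives $\PP_Q(E_X)\ge c^d-o(1)$. Observe that $\PP^X=\PP_Q(\,\cdot\mid E_X)$.

We are thus conditioning on events of probability bounded away from 0. By (a), the laws of $J_X$ under $\PP^X$ and under $\PP^D$ are both within $O(\beta)$ of its law under $\PP_Q(\,\cdot\mid\sigma=1\text{ on }X)$. By (b), the expectation of $e_m(\nu,D)$ under $\PP^D$ is $O(\beta)$. Under $\PP^D$ we have $D\subseteq Z$, so $J_X$ and $J_D$ are obtained from samples of $\nu_X$ and $\nu_D$ by deleting $K$. It follows that the law of $J_X$ under $\PP^D$ is within $O(\beta)$ of $\mu_D|_X$. Altogether,
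\begin{equation}\label{consistent}
\big\|\nu^*_D|_X-\nu^*_X\big\|\le\big\|\mu_D|_X-\mu_X\big\|=O(\beta)\quad\text{for all } X\subseteq D.
\end{equation}

It remains to show that if $J$ is drawn from $\mu_D$, then $\widehat J$ is an $(m+1)$-roof with probability $1-O(\beta)$. Under $\PP^X$, the set $C$ belongs to $\cC$, meets the observed $Z^*$ exactly in $X$, and contains all the sets $J_X(Y')$. So for a map drawn from $\mu_X$, a set satisfying \eqref{search} with $Y=X$ always exists. By \eqref{consistent}, for $J$ drawn from $\mu_D$ such sets exist for all $X\subseteq D$ with probability $1-O(\beta)$.

Also, since $e_m(\nu,D)$ has expectation $O(\beta)$ under $\PP^D$, with probability $1-O(\beta)$ there is an $m$-roof $B$ on $D$ such that
\[
B(Y)\subseteq(K\cap C)\cup J(Y)\quad\text{for all } Y\subseteq D.
\]
Here $K\cap C$ is determined by $\xi$, so it is contained in every set of $\cC$. When both events occur, we have $\widehat J(X)\in\cF$, $\widehat J(X)\cap D=X$ and $B(Y)\subseteq\widehat J(X)$ for all $Y\subseteq X\subseteq D$. So $\widehat J$ is an $(m+1)$-roof.
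\end{proof}

By Claim \ref{error} and Markov's inequality, there is a $\delta=o(1)$ such that $e_{m+1}(\nu^*)>\delta$ has probability $o(1)$. On this event replace $Z^*$ by $\emptyset$ and $\nu^*$ by the trivial system. Now $e_{m+1}(\nu^*)$ is surely $o(1)$, and $Z^*$ is still large by Claim \ref{large}. Applying \eqref{height} to the largest possible values of $Z^*$ gives $m+1\le l-1$. As $\rho'\le\rho\le m$ on $Z^*$, the function $\rho'+\one_{Z^*}$ is a labelling.

\smallskip
\textsc{Step 5: Validity.} Fix a sequence of possible values of $(\omega,\rho')$. This fixes $U$, $\rho$, $Z^*$ and $\nu^*$. Let $S\subseteq U$ be large. We have to find a large subset of $S$ and a system on it that satisfy (V1) and (V2) for $\rho'+\one_{Z^*}$.

\smallskip
\textsc{Case I:} $S\cap Z^*$ is small. Apply the validity of $\rho'$ on $U$ to $S\setminus Z^*$. The resulting set avoids $Z^*$, so its labels are unchanged. Replacing $S\setminus Z^*$ by $S$ increases the intersections in (V2) by only $o(n)$.

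\smallskip
\textsc{Case II:} $\nu^*$ has a member $F$ such that $F\cap S$ is large. Then $F\in\cC$ and $|F\cap Z^*|\le d$. Since $(F,U,\rho)$ is a possible value of $(C,U,\rho)$, we have $F\subseteq U$, and $\rho$ is valid on $F$. Apply this validity to the large set $S'=(F\cap S)\setminus Z^*$. On $S'$ we have $\rho'+\one_{Z^*}\le\rho$. Every member $A$ of the resulting system is a subset of $F$, so $|A\cap S|\le|A\cap S'|+d$. Thus (V1) and (V2) hold.

\smallskip
\textsc{Case III:} $S\cap Z^*$ is large, and $\max_F|F\cap S|=o(n)$ over the members $F$ of $\nu^*$. Then the restriction of $\nu^*$ to $S\cap Z^*$ satisfies (V1) and (V2) with $m+1$ in place of $m$.

\smallskip
One of these cases always applies, so Lemma \ref{raise} is proved.
\end{proof}

We now raise the labels until they almost determine $C$.

\begin{lemma}\label{extend}
Let $C\subseteq U$ be random sets with $C\in\cF$, and let $\rho^0$ be a random labelling that is surely valid on $C$ and vanishes outside $C$. Then there is a random labelling $\rho$ that is surely valid on $U$, vanishes outside $U$, agrees with $\rho^0$ on $C$, and satisfies $\lim H(C\mid U,\rho)/n\le\varepsilon$.
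\end{lemma}

\begin{proof}
Call a random labelling \textit{admissible} if it has the first three properties. Then $\rho^0$ is admissible. Indeed, fix possible values and a large $S\subseteq U$. If $S\setminus C$ is large, use the trivial system on it with $m=0$. Otherwise apply the validity on $C$ to $S\cap C$.

Put $w(\rho)=\lim\frac1n\E\sum_x\rho(x)\le l-1$. For $j=1,2,\dots$, choose an admissible $\rho^j\ge\rho^{j-1}$ for which $w(\rho^j)$ is within $1/j$ of the supremum over all such labellings. Then every admissible $\rho\ge\rho^j$ satisfies $w(\rho)\le w(\rho^j)+1/j$.

Suppose that $\lim H(C\mid U,\rho^j)/n>\varepsilon$ for every $j$. Diagonalizing, we get a random labelling $\rho^\infty=\rho^{j(n)}$ with $\lim H(C\mid U,\rho^\infty)/n\ge\varepsilon$. It agrees with $\rho^0$ on $C$, so it is surely valid on $C$. Let $Z^*$ be the large set that Lemma \ref{raise} gives for $\rho^\infty$.

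For each fixed $j$ we have $\rho^j\le\rho^\infty$ for almost all $n$. Hence $\rho^j+\one_{Z^*}$ is admissible, and so $\lim\E|Z^*|/n\le1/j$. As $j$ is arbitrary, this contradicts that $Z^*$ is large. Thus some $\rho^j$ is as required.
\end{proof}

We can now finish the proof. Let $F_1\subsetneq\dots\subsetneq F_k$ be a uniformly random $k$-chain of $\cF$, let $F_{k+1}=[n]$, and let $\rho_1$ be the zero labelling. For $i=1,\dots,k$, apply Lemma \ref{extend} with $C=F_i$, $U=F_{i+1}$ and $\rho^0=\rho_i$, and call the resulting labelling $\rho_{i+1}$.

The labelling $\rho_{i+1}$ agrees with $\rho_{k+1}$ on $F_{i+1}$ and vanishes elsewhere. So it is determined by $F_{i+1}$ and $\rho_{k+1}$. By the chain rule,
\[
H(F_1,\dots,F_k)\le H(\rho_{k+1})+\sum_{i=1}^kH(F_i\mid F_{i+1},\rho_{i+1})\le n\log_2l+k\varepsilon n+o(n).
\]
The left-hand side is the logarithm of the number of $k$-chains of $\cF$, which we assumed to be at least $n\log_2l+2k\varepsilon n$. This contradiction proves Theorem \ref{main} (ii). \qed

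\end{document}
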